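# One Eigenfunction for Complexity and Second Moment

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang's dissertation shows that polar codes over any discrete memoryless channel can match the scaling of random codes. Whenever $\pi+2\rho<1$, gap to capacity $N^{-\rho}$ and block error probability $\exp(-N^\pi)$ are attainable with complexity $O(N\log N)$. If an error probability of $\exp(-(\log N)^\tau)$ is acceptable, the complexity drops to $O(N\log\log N)$.

This paper gives a short, self-contained proof of both statements. Assign to a channel of conditional entropy $H$ the number
$$\Phi=\Bigl(\log_2\frac1{\min(H,1-H)}\Bigr)^{-1/2}.$$
A random $\ell\times\ell$ kernel shrinks the average of $\Phi$ by a factor of $\ell^{-1/2+o(1)}$, uniformly over all channels. The gap, the error probability, and the complexity then follow from one application of Markov's inequality.

## 1. Introduction

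When Arıkan introduced polar codes [Ari09], he showed that they achieve capacity with complexity $O(N\log N)$. Later work asked how fast they do so. Large kernels bring the error probability down to $\exp(-N^{1-\varepsilon})$ [KSU10, MT14]. Large random kernels bring the gap to capacity down to $N^{-1/2+\varepsilon}$, over binary erasure channels [FHMV21] and over all binary-input symmetric channels [GRY22]. Wang and Duursma [WD21a] obtained the whole trade-off between these two extremes, over every discrete memoryless channel (DMC). Wang's dissertation [Wan21] combines this with pruning [WD21b] and arrives at the following.

**Theorem 1.1** (Main theorem of [Wan21]). *Fix a DMC of capacity $C$.*

*(a) For any $\pi,\rho>0$ with $\pi+2\rho<1$, there are codes with block length $N\to\infty$, rate at least $C-N^{-\rho}$, block error probability at most $\exp(-N^\pi)$, and encoding and decoding complexity $O(N\log N)$.*

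*(b) For any $\tau,\rho>0$ with $2\rho<1$, there are codes with block length $N\to\infty$, rate at least $C-N^{-\rho}$, block error probability at most $\exp(-(\log N)^\tau)$, and encoding and decoding complexity $O(N\log\log N)$.*

The conventions are those of [Wan21]. Messages are uniform, an arithmetic operation or a comparison of real numbers has unit cost, and the time spent on designing the code is not counted.

### 1.1. What Becomes Simpler

The proofs in [WD21a, Wan21] start from the eigenfunction $\min(H,1-H)^\alpha$ for a small $\alpha$. Markov's inequality for this function certifies only polynomially small entropies. They are amplified in further stages, which follow trajectories through $\sqrt n$ checkpoints in a tree of depth $n$. The paper [GRY22] adopts the same amplification, and the later account in [WG24, Section II] recaps the same route to the eigenvalue. I know of no shorter proof of Theorem 1.1.

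The new ingredient here is the eigenfunction $\Phi$. It decays so slowly near $H=0$ and $H=1$ that no amplification is needed. Its eigenvalue also tolerates the loss of powers of $\log\ell$, so crude estimates of a single transformation suffice.

| Task | In [Wan21] | Here |
|---|---|---|
| Mediocre channels | Symmetrization; bounds of Chang–Sahai, Gallager, and Hayashi (§§6.6–6.8) | One hashing inequality (Lemma 3.1) |
| Extreme channels | Bhattacharyya and Fourier parameters; weight enumerators (§§5.4, 5.5, 6.4) | Minimum distance and a union bound (Lemma 3.2) |
| From one step to many | The en23, een13, and elpin stages (§§5.9–5.11) | Markov's inequality (Lemma 4.1) |

### 1.2. What Is Borrowed

The codes have the same design as in [Wan21]. They use dummy input symbols, dynamic kernels [YB15] found by random choice [GRY22, WD21a], the input shaping of Honda and Yamamoto [HY13], and pruning [WD21b].

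Pairing an eigenfunction with Markov's inequality is the method of [HAU14, MHU16]. The exponent $-1/2$ is suggested by [Wan21, §6.9], which evaluates the $(-1/2)$th moment of the coset distances. The Jensen step in Lemma 3.1 is familiar from privacy amplification and resolvability [BBCM95, Hay11, HK13]. The reliable half of Lemma 3.2 is a quantitative form of an argument in [BGS18], and the noisy half uses Doeblin's splitting of a distribution. The divergence computation in Lemma 5.3 follows [CB15].

All of these steps are proved below. We assume only the basic rules of entropy and the inequalities of Jensen, Markov, Fano, and Pinsker.

### 1.3. Organization of the Paper

Section 2 fixes notation. Section 3 bounds the eigenvalue of $\Phi$. Section 4 iterates the bound. Section 5 builds the code, and Section 6 deduces Theorem 1.1. The dissertation's results on fixed kernels and on compression and network problems are not revisited.

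## 2. Problem Setup and Definitions

Fix a prime power $q$. Entropies are in base $q$. A *$q$-ary channel* $W=(X\mid Y)$ is a pair of finitely valued random variables with $X\in\mathbb F_q$. Thus the input distribution is part of the data, and it need not be uniform. Write $p(x\mid y)$ for the posterior and $H(W):=H(X\mid Y)\in[0,1]$.

**Definition 2.1.** For a $q$-ary channel $W$, let
$$\delta(W):=\min\bigl(H(W),1-H(W)\bigr),\qquad \Lambda(W):=\log_2\frac1{\delta(W)},\qquad \Phi(W):=\frac1{\sqrt{\Lambda(W)}}.$$
Note that $1\le\Lambda\le\infty$ and $0\le\Phi\le1$.

**Lemma 2.2** (Entropy vs guessing). *Let $H=H(W)$.*

1. *The maximum a posteriori (MAP) guess of $X$ from $Y$ errs with probability at most $H\ln q$.*
2. *If some guess of $X$ from $Y$ errs with probability at most $\varepsilon$, then $H\le3\sqrt\varepsilon$.*
3. *The expected total variation distance from $p(\cdot\mid Y)$ to the uniform distribution is at most $\sqrt{(1-H)(\ln q)/2}$.*

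*Proof.* For (1), every distribution satisfies $1-\max p\le-\ln\max p\le-\sum p\ln p$; average this over $Y$. For (2), use Fano's inequality and the bound $h_2(\varepsilon)\le2\sqrt\varepsilon$ on the binary entropy. For (3), use Pinsker's inequality and the concavity of the square root. ∎

**Definition 2.3.** Let $(X_i,Y_i)$, for $1\le i\le\ell$, be independent copies of $(X,Y)$. For a *kernel* $G\in\mathrm{GL}(\ell,q)$, put $U_1^\ell:=GX_1^\ell$, where vectors are columns. The $j$th *child* of $W$ is
$$W^{(j)}:=(U_j\mid U_1^{j-1}Y_1^\ell).$$

We write $H,\delta,\Lambda$ for the parameters of $W$ and $H_j,\delta_j,\Lambda_j$ for those of $W^{(j)}$. The chain rule and the invertibility of $G$ give
$$\sum_{j\le k}H_j=H(U_1^k\mid Y_1^\ell),\qquad\sum_{j\le\ell}H_j=\ell H.\tag{2.1}$$

The next section compares $\Lambda_j$ with $\Lambda$ when the kernel is random.

## 3. Eigen Behavior of a Random Kernel

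Fix $\ell\ge9q^2$ and put $b:=\log_2\ell$. Draw $G$ uniformly from $\mathrm{GL}(\ell,q)$, and let $G_k$ consist of its first $k$ rows. We write $\mathbb E$ for the average over $G$, and $P,E$ for probability and expectation over the channel variables.

The null space of $G_k$ is a uniformly random subspace of codimension $k$. So is the row space of $G_{\ell-k}$. Such a subspace contains a given nonzero vector with probability
$$\frac{q^{\ell-k}-1}{q^\ell-1}\le q^{-k}.\tag{3.1}$$

We expect the children with $j<\ell H$ to be noisy and the others to be reliable. Let
$$d_j:=\text{the distance from }\ell H\text{ to the interval }[j-1,j].$$
Our aim is to show that $\Lambda_j$ is at least $\Lambda\cdot(1+d_j^2/\ell)$, up to a factor of $O(qb^2)$.

### 3.1. Mediocre Channels

The first lemma holds for every channel. We will use it when $\Lambda$ is small.

**Lemma 3.1** (CLT behavior via hashing). *For any $q$-ary channel $W$, with probability at least $1-1/\ell$ over $G$,*
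$$\delta_j\le\ell^4\,2^{-d_j^2/(12q\ell)}\qquad\text{for all }j.$$

*Proof.* (Hash.) Let $S:=-\log_qp(X_1^\ell\mid Y_1^\ell)$, so that $ES=\ell H$. For fixed vectors $x$ and $y$, (3.1) gives
$$\mathbb E\,P\{U_1^k=G_kx\mid Y_1^\ell=y\}=\mathbb E\sum_{x':\,G_kx'=G_kx}p(x'\mid y)\le p(x\mid y)+q^{-k}.$$
Apply Jensen's inequality to $-\log_q$ and average over $(x,y)$. The result is
$$\mathbb E\,H(U_1^k\mid Y_1^\ell)\ge-E\log_q(q^{-S}+q^{-k}).\tag{3.2}$$

(Use it on both sides.) The claim is trivial when $d_j<1$, so assume $d_j\ge1$. If $j=\ell H-d_j$, then (2.1) gives
$$\delta_j\le1-H_j\le j-H(U_1^j\mid Y_1^\ell).$$
Otherwise $j-1=\ell H+d_j$, and (2.1) gives
$$\delta_j\le H_j\le ES-H(U_1^{j-1}\mid Y_1^\ell).$$
Insert (3.2). With the minus sign in the first case and the plus sign in the second, we obtain, for any $0<t\le1$,
$$\mathbb E\,\delta_j\le E\log_q\bigl(1+q^{\pm(S-\ell H)-d_j}\bigr)\le\frac{q^{-td_j}}{t\ln q}\,E\,q^{\pm t(S-\ell H)}.\tag{3.3}$$
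The last step uses $t\ln(1+z)\le\ln(1+z^t)\le z^t$ for $z\ge0$.

(Bound the moment.) The variable $(S-\ell H)\ln q$ is a sum of $\ell$ independent copies of
$$T:=-\ln p(X\mid Y)-H\ln q.$$
Here $ET=0$ and $e^{|T|}\le1/p(X\mid Y)+q$. Since $E[1/p(X\mid Y)]\le q$, we have $Ee^{|T|}\le2q$. The exponential series gives $e^{\pm tT}\le1\pm tT+t^2e^{|T|}$. Hence
$$E\,q^{\pm t(S-\ell H)}\le(1+2qt^2)^\ell\le e^{2q\ell t^2}.$$

(Select $t$.) Take $t:=d_j\ln q/(4q\ell)$, which lies in $(0,1]$. Then (3.3) becomes
$$\mathbb E\,\delta_j\le\frac{4q\ell}{d_j\ln^2q}\exp\Bigl(-\frac{d_j^2\ln^2q}{8q\ell}\Bigr)\le\ell^2\,2^{-d_j^2/(12q\ell)}.$$
By Markov's inequality, the claim fails for this $j$ with probability at most $\ell^{-2}$. Sum over $j$. ∎

### 3.2. Reliable and Noisy Channels

When $\Lambda$ is large, a coordinate rarely departs from its usual behavior. A child is affected only if many coordinates do so at once.

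**Lemma 3.2** (LDP behavior via distance). *If $0<\delta\le\ell^{-8}$, then with probability at least $1-1/\ell$ over $G$,*
$$\delta_j\le3\,\delta^{d_j/(64b)}\qquad\text{for all }j.$$

*Proof.* Call $W$ *reliable* if $H=\delta$ and *noisy* if $H=1-\delta$. Fix $j$ and put $s:=d_j/(8b)$.

(Secure the distance.) If $W$ is reliable, let $K$ be the null space of $G_{j-1}$. If $W$ is noisy, let $K$ be the row space of $G_j$. Since $\ell\delta\le1$, we have $d_j\le j-1$ in the first case and $d_j\le\ell-j$ in the second. So $K$ has codimension at least $d_j$.

We require that $K$ contain no nonzero vector of Hamming weight at most $2s$. This is automatic if $2s<1$. Otherwise there are at most $(q\ell)^{2s}\le\ell^{4s}$ such vectors. By (3.1), each lies in $K$ with probability at most $2^{-d_j}=\ell^{-8s}$. The requirement therefore fails with probability at most $\ell^{-4s}\le\ell^{-2}$. With probability at least $1-1/\ell$, it holds for all $j$. Fix such a $G$.

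(Count flags.) In each case we will flag coordinates independently, each with probability at most $\ell\sqrt\delta$. With $r:=\lfloor s\rfloor+1$, the union bound gives
$$P\{\text{more than }s\text{ flags}\}\le\binom\ell r(\ell\sqrt\delta)^r\le(\ell^2\sqrt\delta)^r\le\delta^{s/4}.\tag{3.4}$$

(Reliable case.) Let $\hat X_i$ be the MAP guess of $X_i$ from $Y_i$, and flag $i$ if $\hat X_i\ne X_i$. By Lemma 2.2(1), this has probability at most $\delta\ln q\le\ell\sqrt\delta$.

Suppose there are at most $s$ flags. Then $X_1^\ell$ is the only solution of $G_{j-1}x=U_1^{j-1}$ within distance $s$ of $\hat X_1^\ell$, because two such solutions differ by a vector of $K$ of weight at most $2s$. Hence $U_j$ can be guessed from $U_1^{j-1}Y_1^\ell$ with error probability at most $\delta^{s/4}$. Lemma 2.2(2) gives $H_j\le3\delta^{s/8}$.

(Noisy case.) Let $\mu(y):=\min_xp(x\mid y)$. Given $(X_i,Y_i)=(x,y)$, leave $i$ unflagged with probability $\mu(y)/p(x\mid y)$, using fresh randomness for each $i$. A flag has probability $q\,E[1/q-\mu(Y)]$. By Lemma 2.2(3), this is at most $q\sqrt{\delta(\ln q)/2}\le\ell\sqrt\delta$. Conditioned on $Y_1^\ell$ and on the set $F$ of flags, the $X_i$ are independent and the unflagged ones are uniform.

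Suppose $|F|\le s$. Then no nonzero combination of the rows of $G_j$ is supported in $F$, so the unflagged columns of $G_j$ have rank $j$. Consequently $U_1^j=G_jX_1^\ell$ is conditionally uniform on $\mathbb F_q^j$. By (3.4),
$$H_j\ge H(U_j\mid U_1^{j-1}Y_1^\ell F)\ge P\{|F|\le s\}\ge1-\delta^{s/4}.$$

In both cases $\delta_j\le3\delta^{s/8}$, as claimed. ∎

### 3.3. The Eigenvalue

**Theorem 3.3** (Eigen behavior of $\Phi$). *For any $q$-ary channel $W$, with probability at least $1-1/\ell$ over $G$,*
$$\frac1\ell\sum_{j=1}^\ell\Phi(W^{(j)})\le\frac{70\sqrt q\,(\log_2\ell)^2}{\sqrt\ell}\,\Phi(W).$$

*Proof.* By (2.1), $H_j\le\ell H$ and $1-H_j\le\ell(1-H)$. So $\delta_j\le\ell\delta$ for every kernel. If $\delta=0$, both sides of the claim vanish. Assume $\delta>0$. Since $\Lambda_j\ge1$,
$$\Lambda\le\Lambda_j+b\le2b\Lambda_j.\tag{3.5}$$

If $\delta>\ell^{-8}$, then $\Lambda<8b$. On the event of Lemma 3.1,
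$$\Lambda d_j^2/\ell\le8b\cdot12q(\Lambda_j+4b)\le480qb^2\Lambda_j.$$
If $\delta\le\ell^{-8}$, then on the event of Lemma 3.2,
$$\Lambda d_j^2/\ell\le\Lambda d_j\le64b(\Lambda_j+2)\le192b\Lambda_j.$$
Add (3.5) to whichever bound applies. We get $\Lambda(1+d_j^2/\ell)\le500qb^2\Lambda_j$, that is,
$$\Phi(W^{(j)})\le\frac{\sqrt{500q}\;b}{\sqrt{1+d_j^2/\ell}}\,\Phi(W).$$

What remains is a harmonic sum. Pick $j_0$ with $d_{j_0}=0$. Then $d_j\ge|j-j_0|-1$, so
$$\sum_{j=1}^\ell\frac1{\sqrt{1+d_j^2/\ell}}\le3+2\sum_{k=1}^\ell\frac{\sqrt\ell}k\le3b\sqrt\ell.$$
As $3\sqrt{500}<70$, the theorem follows. ∎

The next section applies this theorem at every node of a tree.

## 4. Channel Tree and Process

Fix $0<\varrho<1/2$. Choose $\ell\ge9q^2$ so large that the factor in Theorem 3.3 is at most $\ell^{-\varrho}$.

The input distribution has to be polarized together with the channel. Each node of our tree therefore carries a triple $(X,A,Y)$, where $A$ records the symbols already decided and $Y$ the channel outputs. The triple defines two $q$-ary channels,
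$$Q:=(X\mid A)\qquad\text{and}\qquad W:=(X\mid AY).$$

At the root, $(X\mid Y)$ is a given $q$-ary channel and $A$ is constant. At each node, fix a kernel $G$ that satisfies Theorem 3.3 for both $Q$ and $W$. One exists because $2/\ell<1$. Take $\ell$ independent copies of the triple, put $U_1^\ell:=GX_1^\ell$, and give the $j$th child the triple
$$\bigl(U_j,\;U_1^{j-1}A_1^\ell,\;Y_1^\ell\bigr).\tag{4.1}$$
Its two channels are $Q^{(j)}$ and $W^{(j)}$.

Now walk down from the root, choosing a uniformly random child at each step. Let $\mathsf Q_m$ and $\mathsf W_m$ be the channels met at depth $m$. The symbols $\mathsf P$ and $\mathsf E$ refer to this walk.

**Lemma 4.1** (From eigen to every threshold). *For all $m\ge0$ and $L>0$,*
$$\mathsf P\{\delta(\mathsf W_m)>2^{-L}\}\le\sqrt L\,\ell^{-\varrho m}.$$
*The same holds for $\mathsf Q_m$.*

*Proof.* By the choice of kernels, $\mathsf E\,\Phi(\mathsf W_m)\le\ell^{-\varrho m}\Phi(\mathsf W_0)\le\ell^{-\varrho m}$. The event in question is $\{\Phi(\mathsf W_m)>L^{-1/2}\}$. Apply Markov's inequality. The argument for $\mathsf Q_m$ is identical. ∎

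With $N=\ell^m$ and $L=N^\pi$, the bound reads $N^{\pi/2-\varrho}$. This is the origin of the line $\pi+2\rho=1$. It remains to turn the lemma into a code.

## 5. Pruned Code Construction

Fix a DMC, and let $q$ be any prime power at least the size of its input alphabet. Identify that alphabet with a subset of $\mathbb F_q$, and transmit each remaining element as some fixed input letter. At the root, let $X$ follow a capacity-achieving distribution and let $Y$ be the output. Then $I(X;Y)=C$, in $q$-ary units.

Fix $N=\ell^n$ and $L\ge2$, and put $\theta:=2^{-L}$. Call a node *settled* if both of its channels have $\delta\le\theta$. By Lemma 4.1,
$$\mathsf P\{\text{the node at depth }m\text{ is unsettled}\}\le2\sqrt L\,\ell^{-\varrho m}.\tag{5.1}$$
Cut each branch at its first settled node or at depth $n$, whichever comes first. Let $\mathsf s$ be the depth at which the walk meets a leaf of this pruned tree.

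### 5.1. The Block Transformation

Give the root $N$ independent copies of its triple, with inputs $X_1^N$ and outputs $Y_1^N$. An inner node divides its copies into groups of $\ell$. Each group supplies one copy to each child, by (4.1). A node at depth $m$ thus holds $N/\ell^m$ independent copies of its triple.

List the first components of all copies at all leaves, from left to right, as $V_1,\dots,V_N$. By induction from the leaves, the $V$'s listed below a node are a bijective function of the first components held by that node. In particular, $X_1^N\mapsto V_1^N$ is a bijection of $\mathbb F_q^N$.

At any node, the $Y$-components together make up $Y_1^N$. Moreover, the $A$-components together determine, and are determined by, the $V$'s listed to the left of the node. This follows by induction from the root, because passing to the $j$th child appends to the $A$-components exactly the first components held by the first $j-1$ children.

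The copies at a leaf are independent. So the law of $V_i$ given $V_1^{i-1}$ is its posterior given its own $A$-component. Likewise, its law given $V_1^{i-1}Y_1^N$ is its posterior given its own $A$- and $Y$-components. Therefore
$$g_i:=H(V_i\mid V_1^{i-1})\qquad\text{and}\qquad h_i:=H(V_i\mid V_1^{i-1}Y_1^N)$$
equal $H(Q)$ and $H(W)$ at the leaf that holds $V_i$.

The message will occupy the positions
$$\mathcal J:=\{i:\ g_i\ge1-\theta\text{ and }h_i\le\theta\}.$$

### 5.2. Encoder and Decoder

Successive cancellation is the following recursion. A node receives a distribution on $\mathbb F_q$ for each of its copies and returns a value for each.

- A leaf chooses its values $v_i$ in order, by a rule specified below.
- An inner node calls its children in order. For a group with distributions $p_1,\dots,p_\ell$, whose earlier children returned $u_1^{j-1}$, it passes to child $j$ the distribution proportional to
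$$u\longmapsto\sum_{x:\ G_jx=(u_1^{j-1},u)}\ \prod_{k=1}^\ell p_k(x_k).$$
After the last child, it returns $G^{-1}u_1^\ell$ for that group.

Whenever a normalization is $0/0$, use the uniform distribution.

Suppose the root receives $N$ copies of the input distribution. Let $\alpha_i$ be the distribution that reaches position $i$; it is a function of $v_1^{i-1}$. Suppose instead that the root receives the posteriors $p(\cdot\mid y_k)$. Let $\beta_i$ be the distribution that reaches position $i$; it is a function of $v_1^{i-1}$ and $y_1^N$. By Bayes' rule and Section 5.1, $\alpha_i$ and $\beta_i$ are the corresponding conditional laws of $V_i$ whenever the conditions have positive probability.

The description of the code includes a number $\omega_i\in[0,1]$ for each $i\notin\mathcal J$. Fix an ordering of $\mathbb F_q$, for quantiles and for breaking ties.

- The **encoder** runs the $\alpha$-recursion. For $i\in\mathcal J$, it sets $v_i$ to the next message symbol. For $i\notin\mathcal J$, it sets $v_i$ to the $\omega_i$-quantile of $\alpha_i$. It transmits the values returned by the root.
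- The **decoder** runs both recursions side by side. For $i\in\mathcal J$, it sets $v_i$ to the maximizer of $\beta_i$. For $i\notin\mathcal J$, it follows the encoder's rule. It outputs $(v_i)_{i\in\mathcal J}$.

### 5.3. Code Performance

**Lemma 5.1** (Complexity). *Encoding and decoding take $O(N\log L)$ operations. The constant depends only on $q$ and $\varrho$.*

*Proof.* Apart from its recursive calls, a node spends a bounded number of operations on each copy it holds. The nodes at depth $m$ of the pruned tree hold $N\,\mathsf P\{\mathsf s\ge m\}$ copies in total. So the cost is $O(N(1+\mathsf E\,\mathsf s))$. If $\mathsf s>m$, then the node at depth $m$ is unsettled. By (5.1),
$$\mathsf E\,\mathsf s=\sum_{m\ge0}\mathsf P\{\mathsf s>m\}\le\sum_{m\ge0}\min\bigl(1,\,2\sqrt L\,\ell^{-\varrho m}\bigr)=O(\log L).\qquad∎$$

**Lemma 5.2** (Rate). *The rate $R=|\mathcal J|/N$ is at least $C-2\sqrt L\,N^{-\varrho}-\theta$.*

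*Proof.* By the chain rule,
$$NC=I(V_1^N;Y_1^N)=\sum_{i=1}^N(g_i-h_i),$$
and each term is at most $1$. Unsettled leaves lie at depth $n$, so by (5.1) they hold at most $2\sqrt L\,N^{1-\varrho}$ positions. A position outside $\mathcal J$ at a settled leaf has $g_i\le\theta$ or $h_i\ge1-\theta$, so it contributes at most $\theta$. Hence $NC\le|\mathcal J|+2\sqrt L\,N^{1-\varrho}+N\theta$. ∎

**Lemma 5.3** (Error). *For some choice of the $\omega_i$, the block error probability is at most $2\sqrt{N\theta\ln q}$.*

*Proof.* Put $\varepsilon:=N\theta\ln q$. We may assume $\varepsilon\le1$.

(Define the bad set.) Let $B$ be the set of pairs $(v_1^N,y_1^N)$ such that, for some $i\in\mathcal J$, the symbol $v_i$ is not the maximizer of $\beta_i$. This set does not depend on the $\omega_i$. If the decoder ever disagrees with the encoder, the first disagreement occurs in $\mathcal J$. Thus a block error implies that the encoder's $v_1^N$ and the channel output form a pair in $B$.

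(Bound it under the i.i.d. law.) Let $P$ be the law of $(V_1^N,Y_1^N)$ in Section 5.1. By Lemma 2.2(1),
$$P(B)\le\sum_{i\in\mathcal J}h_i\ln q\le\varepsilon.$$

(Compare with the code.) Draw the message and the $\omega_i$ independently and uniformly. Let $P'$ be the resulting law of the encoder's $v_1^N$ and the channel output. Under $P$, the probability of $v_1^N$ is $\prod_i\alpha_i(v_i)$. Under $P'$, the factors with $i\in\mathcal J$ are replaced by $1/q$. The law of the output given $v_1^N$ is the same under both. So the divergence, in nats, is
$$D(P\,\|\,P')=\sum_{i\in\mathcal J}E\ln\bigl(q\,\alpha_i(V_i)\bigr)=\sum_{i\in\mathcal J}(1-g_i)\ln q\le\varepsilon.$$
Pinsker's inequality gives $P'(B)\le\varepsilon+\sqrt{\varepsilon/2}\le2\sqrt\varepsilon$. This bounds the block error probability averaged over the $\omega_i$. Some fixed choice does at least as well. ∎

## 6. Conclusion

Lemmas 5.1–5.3 together prove the following.

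**Theorem 6.1** (Error, gap, and complexity). *For every prime power $q$ and every $0<\varrho<1/2$, there is an $\ell$ with the following property. Over any DMC with at most $q$ input letters, for every $N=\ell^n$ and every $L\ge2$, there is a deterministic code of block length $N$ with $q$-ary messages such that*
$$C-R\le2\sqrt L\,N^{-\varrho}+2^{-L},\qquad P_{\mathrm e}\le2\sqrt{N\ln q}\;2^{-L/2},$$
*and the encoding and decoding complexity is $O_{q,\varrho}(N\log L)$.*

*Proof of Theorem 1.1.* For (a), choose $\varrho$ with $\rho+\pi/2<\varrho<1/2$, and let $L:=4N^\pi$. For (b), we may assume $\tau\ge2$; choose $\varrho$ with $\rho<\varrho<1/2$, and let $L:=4(\log N)^\tau$.

In both cases the bound on $C-R$ is $o(N^{-\rho})$, so the unit of rate is immaterial. Also $L/\log N\to\infty$. Since $4>e$, for large $N$ we have
$$P_{\mathrm e}\le2\sqrt{N\ln q}\;4^{-L/4}\le e^{-L/4},$$
which is the required error probability. Finally, $\log L$ is $O(\log N)$ in (a) and $O(\log\log N)$ in (b). ∎

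In [Wan21, §6.9], part (a) is also stated as a property of the channel process, in terms of
$$Z_{\mathrm{mxd}}:=\max_{a\ne0}E\sum_x\sqrt{p(x\mid Y)\,p(x+a\mid Y)},\qquad S_{\max}:=\max_{\chi}E\Bigl|\sum_xp(x\mid Y)\chi(x)\Bigr|.$$
Here $\chi$ ranges over the nontrivial additive characters of $\mathbb F_q$. We did not need that form, but it follows as well.

**Corollary 6.2** (Process form). *Let the root be any $q$-ary channel $W$. Let $\pi,\rho>0$ and $\rho+\pi/2<\varrho<1/2$. Then, for large $n$,*
$$\mathsf P\{Z_{\mathrm{mxd}}(\mathsf W_n)<e^{-\ell^{\pi n}}\}>1-H(W)-\ell^{-\rho n},\qquad\mathsf P\{S_{\max}(\mathsf W_n)<e^{-\ell^{\pi n}}\}>H(W)-\ell^{-\rho n}.$$

*Proof.* Let $L:=4\ell^{\pi n}$, $\theta:=2^{-L}$, and $\gamma:=\sqrt L\,\ell^{-\varrho n}+\theta=o(\ell^{-\rho n})$. By (2.1), $\mathsf E\,H(\mathsf W_n)=H(W)$. Together with Lemma 4.1, this gives
$$\mathsf P\{H(\mathsf W_n)\le\theta\}\ge1-H(W)-\gamma,\qquad\mathsf P\{H(\mathsf W_n)\ge1-\theta\}\ge H(W)-\gamma.$$
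Each summand in $Z_{\mathrm{mxd}}$ is at most $\sqrt{1-\max_xp(x\mid Y)}$, so Lemma 2.2(1) and Jensen's inequality give $Z_{\mathrm{mxd}}\le q\sqrt{H\ln q}$. A nontrivial character has mean zero under the uniform distribution, so Lemma 2.2(3) gives $S_{\max}\le\sqrt{2(1-H)\ln q}$. Since $\sqrt\theta=o(e^{-\ell^{\pi n}})$, both claims follow. ∎
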